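\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}[1]{\,\mathrm{d}#1}
\newcommand{\ee}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Sharp moment thresholds for Milstein-type schemes]
{Sharp moment thresholds for strong order one of Milstein-type schemes
under global monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many moments of the exact solution are needed for mean-square
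order $1$ approximation of stochastic differential equations with globally
monotone coefficients of polynomial growth rate $q\ge2$. Beyn, Isaak and Kruse
required $8q-6$ bounded moments for their projected Milstein method, and $6q-4$
are required for other explicit and implicit schemes. We show that the exact
threshold is $3q-1$. A new explicit scheme attains order $1$ with this number of
moments, with the maximum over the grid inside the expectation and without any
further coercivity or monotonicity condition. With fewer moments, there are
equations for which no method based on Wiener increments and double integrals
on a deterministic grid attains order $1$. In terms of the moments of the
pathwise supremum the threshold is $2q$, and we find the optimal order in the
whole range below it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since its introduction in \cite{Mil}, the Milstein method has been the standard
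way to approximate a stochastic ordinary differential equation (SODE) with
mean-square order $1$. The classical analysis \cite{KP} assumes globally
Lipschitz continuous coefficients. For super-linearly growing coefficients
already the explicit Euler method may diverge \cite{HJK}, and many modified
Milstein schemes have been designed for this situation. Among them are tamed
\cite{WG}, balanced \cite{ZM}, truncated \cite{GLMY} and adaptive \cite{KLS}
schemes, and projected schemes on polyhedral domains \cite{HHX}.

We work in the setting of Beyn, Isaak and Kruse \cite{BIK}. There the drift and
the diffusion satisfy a global monotonicity condition and may grow like $|x|^q$
and $|x|^{(q+1)/2}$, respectively. The projected Milstein method of \cite{BIK}
has order $1$ provided that the exact solution satisfies
\begin{equation}\label{eq:mom}
 \sup_{t\in[0,T]}\E|X(t)|^p<\infty
\end{equation}
with $p=8q-6$. The split-step backward Milstein method of the same paper needs
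$p=6q-4$ and a stronger monotonicity condition. Kumar and Sabanis \cite{KS}
reached $p=6q-4$ with an explicit tamed scheme under a coercivity condition,
and the same exponent appears in Wang's analysis of implicit Milstein methods
\cite{Wang}. We know of no smaller exponent in the literature for this class of
equations. The exponent matters because a super-linear diffusion often leaves
the solution with only finitely many moments, so that \eqref{eq:mom} restricts
the model parameters.

In this paper we find the optimal exponent. We propose an explicit
\emph{damped midpoint Milstein method} $X_h$ with maximal step size $|h|$. With
$Z=1+\sup_t|X(t)|$, we prove for every square integrable initial value that
\begin{equation}\label{eq:main}
 \E\Big[\max_{0\le n\le N}|X(t_n)-X_h(t_n)|^2\Big]
 \le C\,\E\Big[Z^2\min\big(1,|h|Z^{q-1}\big)^2\Big].
\end{equation}
This gives order $1$ if $Z\in L^{2q}$, and in particular if \eqref{eq:mom}
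holds with $p=3q-1$. We also prove that neither $2q$ nor $3q-1$ can be lowered
by \emph{any} method that uses the same information on a deterministic grid.
For a cubic drift, the $18$ or $14$ moments required so far are thus replaced
by $8$, and by no smaller number.

The main observation is that monotonicity and polynomial growth allow a
coefficient to be large only where the equation is strongly dissipative. We
bound the local errors by this dissipation, whose total amount is controlled
by $Z^2$. To benefit from this, the scheme has to be stable up to the radius
$|h|^{-1/(q-1)}$, which is the square of the radius used in \cite{BIK}.

Several ingredients come from earlier work. The projection and the form of the
stability inequality are those of \cite{BIK0,BIK}. The treatment of the drift
combines the energy identity behind the B-stability of the midpoint rule
\cite{BB} with the damping of the extragradient method \cite{Kor}. The test
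point in Lemma~\ref{lem:diss} is familiar from proofs of the local boundedness
of monotone operators. Discarding large trajectories goes back to \cite{MT},
and replacing them by zero is studied in \cite{Joh}. Our lower bounds use the
conditional variance method of Clark and Cameron \cite{CC}. Oscillating
coefficients were used for lower bounds for non-monotone equations in
\cite{JMY}, and \cite{HHM} shows for scalar equations that order $1$ cannot be
exceeded in general.

Section~\ref{sec:results} states the assumptions and the results.
Sections~\ref{sec:max} and~\ref{sec:diss} provide two martingale inequalities
and the dissipation estimate. Stability and consistency are treated in
Sections~\ref{sec:stab} and~\ref{sec:cons}, and they are combined in
Section~\ref{sec:conv}. The lower bounds are proved in Section~\ref{sec:lower}.

\section{Assumptions and main results}\label{sec:results}

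Let $W^1,\dots,W^m$ be independent Brownian motions on a filtered probability
space $(\Omega,\F,(\F_t)_{t\in[0,T]},\P)$ with the usual conditions. We
consider the SODE
\begin{equation}\label{eq:sode}
 \diff{X(t)}=f(t,X(t))\diff t+\sum_{r=1}^m g^r(t,X(t))\diff{W^r(t)},
 \qquad X(0)=X_0,
\end{equation}
in $\R^d$, where $X_0\in L^2$ is $\F_0$-measurable. We write $D$ for the
derivative in $x$, $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$, and
\[
 |g|^2=\sum_{r=1}^m|g^r|^2,\qquad g^{r_1,r_2}=(Dg^{r_1})g^{r_2},\qquad
 \rho(x)=1+|x|,\qquad Z=\sup_{t\in[0,T]}\rho(X(t)).
\]
Our conditions are exactly those of \cite[Assumption~2.1]{BIK}.

\begin{assumption}\label{as}
The functions $f,g^r\colon[0,T]\times\R^d\to\R^d$ are of class $C^1$. For some
$L>0$, $\eta>\frac12$ and $q\ge2$, and for all $t,x,y,r$,
\begin{gather}
 \langle f(t,x)-f(t,y),x-y\rangle+\eta|g(t,x)-g(t,y)|^2\le L|x-y|^2,
 \label{eq:mono}\\
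 |Df(t,x)-Df(t,y)|\le L(1+|x|+|y|)^{q-2}|x-y|,\notag\\
 |Dg^r(t,x)-Dg^r(t,y)|\le L(1+|x|+|y|)^{\frac{q-3}2}|x-y|,\notag\\
 |\partial_tf(t,x)|\le L\rho(x)^q,\qquad
 |\partial_tg^r(t,x)|\le L\rho(x)^{\frac{q+1}2}.\notag
\end{gather}
\end{assumption}

Throughout we put $a=q-1\ge1$. The letters $c,C$ denote positive constants that
do not depend on the step sizes. Under Assumption~\ref{as}, equation
\eqref{eq:sode} has a unique strong solution, and
\[
 |f|\le C\rho^{1+a},\quad |Df|\le C\rho^a,\quad
 |g|\le C\rho^{1+a/2},\quad |Dg^r|\le C\rho^{a/2};
\]
see \cite[Section~2]{BIK}. In applications, \eqref{eq:mom} is usually derived
from the \emph{coercivity condition with exponent $p$},
\begin{equation}\label{eq:coerc}
 \langle f(t,x),x\rangle+\tfrac{p-1}2|g(t,x)|^2\le C(1+|x|^2).
\end{equation}
We assume \eqref{eq:coerc} only where this is stated.

A vector of step sizes $h=(h_1,\dots,h_N)\in(0,1]^N$ with sum $T$ defines the
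grid $t_n=h_1+\dots+h_n$, and $|h|=\max_ih_i$. For a step from $t$ to
$t+\delta$ let
\[
 I_{(r)}=W^r(t+\delta)-W^r(t),\qquad
 I_{(r_1,r_2)}=\int_t^{t+\delta}\big(W^{r_1}(\tau)-W^{r_1}(t)\big)
 \diff{W^{r_2}(\tau)},
\]
and denote the noise part of the Milstein step by
\[
 \NN(z)=\NN(z,t,\delta)=\sum_rg^r(t,z)I_{(r)}
 +\sum_{r_1,r_2}g^{r_1,r_2}(t,z)I_{(r_2,r_1)}.
\]
Our one-step map is
\begin{equation}\label{eq:Phi}
\begin{split}
 \hat y&=y+\big(\tfrac12+\delta\rho(y)^{q-1}\big)\,\delta f(t,y),\\
 \Phi(y,t,\delta)&=y+\delta f(t,\hat y)+\NN(\hat y,t,\delta).
\end{split}
\end{equation}
Let $\Pi_R$ be the projection onto the ball $\{|x|\le R\}$. The damped midpoint
Milstein method is given by $R=|h|^{-1/(q-1)}$ and
\begin{equation}\label{eq:scheme}
 X_h(0)=\Pi_RX_0,\qquad X_h(t_{n+1})=\Pi_R\Phi(X_h(t_n),t_n,h_{n+1}).
\end{equation}
It costs one more drift evaluation per step than the Milstein method, and it
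does not involve the constants $L$ and $\eta$.

\begin{theorem}\label{th:main}
Let Assumption~\ref{as} hold. Then $Z\in L^2$, and the method
\eqref{eq:scheme} satisfies \eqref{eq:main} for every vector of step sizes. In
particular, the left-hand side of \eqref{eq:main} tends to zero as $|h|\to0$.
If $Z\in L^s$ for some $s\ge2$, then
\[
 \Big\|\max_n|X(t_n)-X_h(t_n)|\Big\|_2\le C|h|^\gamma,\qquad
 \gamma=\min\Big(1,\frac{s-2}{2(q-1)}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:one}
Under Assumption~\ref{as}, each of the following conditions implies
$\|\max_n|X(t_n)-X_h(t_n)|\|_2\le C|h|$:
\begin{enumerate}
\item[(i)] $Z\in L^{2q}$;
\item[(ii)] \eqref{eq:mom} holds with $p=3q-1$;
\item[(iii)] $X_0\in L^{2q}$, and \eqref{eq:coerc} holds with some $p>2q$.
\end{enumerate}
\end{corollary}

For example, consider the double well equation
$\diff X=X(1-X^2)\diff t+\sigma(1-X^2)\diff W$ of \cite[Section~8]{BIK}, for
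which $q=3$. Condition (iii) gives order $1$ for $\sigma^2<\frac25$. The
corresponding bounds on $\sigma^2$ are $\frac2{17}$ in \cite{BIK} and
$\frac2{13}$ in \cite{KS}.

Below the threshold, a better order at fixed times is available if
\eqref{eq:mom} holds with some $p>s$. Define the unprojected iterates by
\begin{equation}\label{eq:Y}
 Y_0=X_0,\qquad Y_{n+1}=\Phi(Y_n,t_n,h_{n+1}),
\end{equation}
and put
\[
 \gamma(p,s)=\frac{s(p-2)}{2(pq-s)},\qquad\text{so that}\quad
 \gamma(s,s)=\frac{s-2}{2(q-1)}.
\]

\begin{theorem}\label{th:kill}
Let Assumption~\ref{as} hold, let $Z\in L^s$ with $2\le s<2q$, and let
\eqref{eq:mom} hold with $p>s$. Set $X_h^\dagger(t_n)=Y_n$ if
$\max_{k\le n}\rho(Y_k)\le|h|^{-p/(pq-s)}$, and $X_h^\dagger(t_n)=0$ otherwise.
Then
\[
 \max_n\|X(t_n)-X_h^\dagger(t_n)\|_2\le C|h|^{\gamma(p,s)}.
\]
If \eqref{eq:mom} holds with $2<p<3q-1$, one can always take
$s=\max(2,p-q+1)$.
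\end{theorem}

Next we turn to optimality. Let $\mathcal I_h$ be the $\sigma$-field generated
by $X_0$ and by the variables $I_{(r)}$, $I_{(r_1,r_2)}$ of all steps of the
grid. The smallest error of any method that uses only this information,
whether explicit or implicit, is
\[
 \mathrm{err}_h(t)=\big\|X(t)-\E[X(t)\,|\,\mathcal I_h]\big\|_2.
\]
We put $s_*=1+\frac{(q+1)^2}{4q}$, which lies in $(2,2q)$.

\begin{theorem}\label{th:lower}
Let $q\ge2$, $2\le s<2q$ and $\varepsilon>0$. For each of the following
statements there is an autonomous SODE which satisfies Assumption~\ref{as} with
this $q$, has $Z\in L^s$, and makes the statement true.
\begin{enumerate}
\item[(i)] The initial value is deterministic, \eqref{eq:coerc} holds with
exponent $s$, and \eqref{eq:mom} holds with $p=s+q-1$. For some $\gamma<1$ we
have $\mathrm{err}_h(T)\ge cN^{-\gamma}$ for all $N$ and all grids with $N$
steps.
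\item[(ii)] (For $q\ge3$, $s\ge s_*$ and given $p\in[s,s+q-1]$.) The initial
value is deterministic, \eqref{eq:mom} holds, and
$\mathrm{err}_h(T)\ge cN^{-\gamma(p,s)-\varepsilon}$ for all $N$ and all grids
with $N$ steps.
\item[(iii)] We have $\mathrm{err}_h(t_1)\ge c|h|^{\gamma(s,s)+\varepsilon}$
for all equidistant grids.
\end{enumerate}
\end{theorem}

By Corollary~\ref{cor:one} and part (i), Assumption~\ref{as} and \eqref{eq:mom}
guarantee the existence of such a method of order $1$ if and only if
$p\ge3q-1$. Likewise, $Z\in L^s$ guarantees this if and only if $s\ge2q$. By
part (iii), the order in Theorem~\ref{th:main} is optimal for all $q\ge2$ and
all $s<2q$. We prove the optimality of Theorem~\ref{th:kill} only in the range
of part (ii). We do not decide the borderline case $p=2q$ in
Corollary~\ref{cor:one}(iii), and the lower bounds do not cover adaptively
chosen grids.

Finally, our estimates also improve \cite[Theorem~2.2]{BIK} for the projected
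Milstein method itself. This method, $X_h^{\mathrm{PMil}}$, starts at $X_0$ and
has the one-step map
$\Psi(x)=x^\circ+\delta f(t,x^\circ)+\NN(x^\circ)$, where $x^\circ$ is the
projection of $x$ onto the ball of radius $\delta^{-1/(2(q-1))}$.

\begin{prop}\label{prop:pmil}
Let Assumption~\ref{as} hold. If $Z\in L^{4q-2}$, in particular if
\eqref{eq:mom} holds with $p=5q-3$, then
$\|\max_n|X(t_n)-X_h^{\mathrm{PMil}}(t_n)|\|_2\le C|h|$. The exponent $4q-2$
cannot be lowered for this method.
\end{prop}

\section{A maximal inequality for stochastically C-stable recursions}
\label{sec:max}

In this section we collect two discrete martingale estimates. Write
$\E_n=\E[\,\cdot\,|\F_{t_n}]$. For $\nu>1$ let
\[
 [\xi]_\nu^2=|\E\xi|^2+\nu\,\E|\xi-\E\xi|^2,
\]
and let $[\xi]_{\nu,n}^2$ be the same expression with $\E_n$ in place of $\E$.
Stochastic C-stability \cite{BIK0,BIK} is formulated in terms of this quantity.
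The first lemma shows that the surplus $\nu-1$ also controls the maximum over
the grid.

\begin{lemma}\label{lem:max}
Let $(e_n)_{n=0}^N$ be adapted and square integrable, and let $b_n,Q_n\ge0$ be
$\F_{t_n}$-measurable. Suppose that for some $\nu>1$ and $K\ge0$,
\[
 [e_{n+1}]_{\nu,n}^2\le(1+Kh_{n+1})|e_n|^2+b_n|e_n|+Q_n,\qquad 0\le n<N.
\]
Then, with $C=C(\nu,K,T)$,
\[
 \E\max_n|e_n|^2\le C\,\E\Big[|e_0|^2+\Big(\sum_nb_n\Big)^2+\sum_nQ_n\Big].
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Multiplying $e_n$ by
$\prod_{i\le n}(1+Kh_i)^{-1/2}$ reduces the claim to $K=0$. Put
$\bar e_n=\E_ne_{n+1}$, $M_n=e_{n+1}-\bar e_n$, $e^*=\max_n|e_n|$, and
$H=|e_0|^2+e^*\sum b_n+\sum Q_n$. Summation gives
\[
 |e_k|^2\le H+\sum_{n<k}\big(|M_n|^2-\nu\E_n|M_n|^2\big)
 +2\sum_{n<k}\langle\bar e_n,M_n\rangle .
\]
Taking expectations at $k=N$ shows that $(\nu-1)\E\sum|M_n|^2\le\E H$. Since
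$|\bar e_n|^2\le(e^*)^2+H$, the Davis and Cauchy--Schwarz inequalities yield
\[
 \E(e^*)^2\le C\E H+C\big(\E(e^*)^2+\E H\big)^{1/2}(\E H)^{1/2}.
\]
Hence $\E(e^*)^2\le C\E H$, and Young's inequality applied to $e^*\sum b_n$
finishes the proof.
\end{proof}

The second lemma is the Garsia--Neveu inequality \cite{Gar}. We include its
short proof.

\begin{lemma}\label{lem:garsia}
Let $\alpha_n\ge0$, $0\le n<N$, be bounded and adapted, and let $\xi\ge0$
satisfy $\E_k\sum_{n\ge k}\alpha_n\le\E_k\xi$ for all $k$. Then
$\|\sum_n\alpha_n\|_q\le q\|\xi\|_q$.
\end{lemma}

\begin{proof}
Let $A_k=\sum_{n\le k}\alpha_n$, $A_{-1}=0$ and $A=A_{N-1}$. Then
\[
 A^q\le q\sum_n\alpha_nA_n^{q-1}
 =q\sum_k\big(A_k^{q-1}-A_{k-1}^{q-1}\big)\sum_{n\ge k}\alpha_n .
\]
Thus $\E A^q\le q\E[A^{q-1}\xi]$, and H\"older's inequality applies.
\end{proof}

\section{Dissipation of the exact solution}\label{sec:diss}

Assumption~\ref{as} is in force in Sections~\ref{sec:diss}--\ref{sec:conv}. We
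measure the size of the coefficients by
\[
 \Lambda(t,x)=\rho(x)+\rho(x)^{-a/2}|f(t,x)|+|g(t,x)|,
\]
so that $\rho\le\Lambda\le C\rho^{1+a/2}$. The next lemma says that $|X|^2$ is
dissipated at a rate of at least $c_0\Lambda^2$, up to a term of quadratic
growth.

\begin{lemma}\label{lem:diss}
There are $c_0,C>0$ such that for all $t$ and $x$,
\[
 2\langle f(t,x),x\rangle+|g(t,x)|^2+c_0\Lambda(t,x)^2\le C\rho(x)^2 .
\]
\end{lemma}

\begin{proof}
We omit $t$ and write $\rho=\rho(x)$. Fix $\eta'\in(\frac12,\eta)$. By
\eqref{eq:mono} with $y=0$ and Young's inequality, there are constants
$K_0,K_1$ such that $H=K_0\rho^2-\langle f(x),x\rangle$ satisfies
\[
 \rho^2+\eta'|g(x)|^2\le H\le K_1\rho^{a+2}.
\]
Put $\varrho=(H/(K_1\rho^a))^{1/2}\le\rho$. If $f(x)\ne0$, then \eqref{eq:mono}
with $y=-\varrho f(x)/|f(x)|$ gives
\[
 \varrho|f(x)|\le-\langle f(x),x\rangle+|f(y)||x-y|+L|x-y|^2
 \le H+C(1+\varrho^q)\rho+4L\rho^2 .
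\]
Since $q\ge2$, we have $\varrho^q\rho\le\varrho^2\rho^a=H/K_1$. Hence
$\varrho|f(x)|\le CH$, that is, $|f(x)|^2\le C\rho^aH$. It follows that
$\Lambda^2\le CH$. Finally,
\[
 2\langle f(x),x\rangle+|g(x)|^2\le2K_0\rho^2-(2-1/\eta')H,
\]
and $2-1/\eta'>0$.
\end{proof}

\begin{lemma}\label{lem:energy}
For every stopping time $\sigma\le T$,
\[
 \E\Big[\sup_{t\in[\sigma,T]}\rho(X(t))^2
 +\int_\sigma^T\Lambda(t,X(t))^2\diff t\,\Big|\,\F_\sigma\Big]
 \le C\rho(X(\sigma))^2 .
\]
In particular, $Z\in L^2$.
\end{lemma}

\begin{proof}
Let $V(t)=\ee^{-Kt}(1+|X(t)|^2)$ with $K$ large. By It\=o's formula and
Lemma~\ref{lem:diss},
\[
 V(t)+c\int_\sigma^t\Lambda(\tau,X(\tau))^2\diff\tau\le V(\sigma)+M(t),
 \qquad t\ge\sigma,
\]
where $M$ is a local martingale with $M(\sigma)=0$ and
$\mathrm d\langle M\rangle\le CV\Lambda^2\diff t$. Stop at the first time after
$\sigma$ at which $|X|\ge k$. Taking conditional expectations bounds the
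integral. The Burkholder--Davis--Gundy (BDG) and Young inequalities bound
$\E[\sup|M|\,|\F_\sigma]$ by
$\E[\frac12\sup V+C\int\Lambda^2\diff t\,|\F_\sigma]$, which gives the bound
for the supremum. Now let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:Z}
Let $s\ge2$. Then $Z\in L^s$ if \eqref{eq:mom} holds with $p=s+a$. The same is
true if $X_0\in L^s$ and \eqref{eq:coerc} holds with some $p>s$.
\end{lemma}

\begin{proof}
In the first case, the drift of $V=(1+|X|^2)^{s/2}$ is bounded by
$C\rho(X)^{s+a}$, and $\mathrm d\langle V\rangle\le CV\rho(X)^{s+a}\diff t$.
After localization, the BDG and Young inequalities give
$\E\sup V\le C\E V(0)+C\int_0^T\E\rho(X(t))^{s+a}\diff t$.

In the second case, $\ee^{-Kt}(1+|X(t)|^2)^{p/2}$ is a nonnegative local
supermartingale for large $K$. Thus $\P(Z>z\,|\F_0)\le C\rho(X_0)^pz^{-p}$, and
therefore $\E[Z^s|\F_0]\le C\rho(X_0)^s$.
\end{proof}

\section{Local C-stability of the damped midpoint Milstein method}
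\label{sec:stab}

In this section and the next we fix a step $[t,t+\delta]$ and a point
$x\in\R^d$. No constant depends on $t$, $\delta$ or $x$. We abbreviate
\begin{equation}\label{eq:abbr}
 \rho=\rho(x),\qquad\lambda=\delta\rho^a,\qquad
 \ell=\delta^{1/2}\Lambda(t,x),\qquad b=\lambda\ell^2/\rho .
\end{equation}
We assume that $\lambda\le\lambda_0$, where $\lambda_0\in(0,1]$ is a constant
that will be decreased finitely many times. For $\tau\in[0,1]$ we introduce the
rescaled coefficients
\[
 F(\tau,z)=\delta f(t+\delta\tau,z),\qquad
 G^r(\tau,z)=\delta^{1/2}g^r(t+\delta\tau,z),
\]
and we write $F(z)=F(0,z)$ and $G(z)=G(0,z)$. By the definition of $\Lambda$,
\begin{equation}\label{eq:size}
 |F(x)|\le\lambda^{1/2}\ell,\quad|G(x)|\le\ell,\quad
 \delta^{1/2}\rho\le\ell\le C\lambda^{1/2}\rho,\quad b\le C\lambda^{3/2}\ell .
\end{equation}
On the ball $\mathcal B=\{|z-x|\le\frac34\rho\}$ the weight $\rho(z)$ is
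comparable to $\rho$. Since $\delta\rho\le\ell^2/\rho$, Assumption~\ref{as}
gives, for $z,z'\in\mathcal B$,
\begin{equation}\label{eq:loc}
\begin{aligned}
 |DF(z)|&\le C\lambda,&
 |DG^r(z)|&\le C\lambda^{1/2},\\
 |DF(z)-DF(z')|&\le C\lambda|z-z'|/\rho,&
 |DG^r(z)-DG^r(z')|&\le C\lambda^{1/2}|z-z'|/\rho,\\
 |F(\tau,z)-F(z)|&\le C\lambda\ell^2/\rho,&
 |G(\tau,z)-G(z)|&\le C\lambda^{1/2}\ell^2/\rho .
\end{aligned}
\end{equation}

We compare $\Phi(y)=\Phi(y,t,\delta)$ with a step from $x$ whose stage $\hat x$
nearly solves the implicit midpoint equation. More precisely, we require that
\begin{equation}\label{eq:stage}
 \hat x\in\mathcal B,\qquad|\hat x-x|\le K\lambda^{1/2}\ell,\qquad
 |\hat x-x-\tfrac12F(\hat x)|\le K\lambda^{3/2}\ell
\end{equation}
for a constant $K$, and we put $\Xi=x+F(\hat x)+\NN(\hat x)$.

\begin{theorem}\label{th:stab}
Let $1<\nu<2\eta$ and let $\lambda_0$ be small enough. If $\hat x$ satisfies
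\eqref{eq:stage} and $e=y-x$ satisfies $|e|\le\rho/2$, then
\[
 [\Phi(y)-\Xi]_\nu^2\le(1+C\delta)|e|^2+C\big(b|e|+\lambda^2\ell^2\big).
\]
Here $C$ may depend on $K$, but $\lambda_0$ does not.
\end{theorem}

\begin{proof}
Let $\theta=\delta\rho(y)^a\in[2^{-a}\lambda,2^a\lambda]$ and
$\omega=\frac12+\theta$. Since $|F(y)|\le C\lambda\rho$, we may assume that
$\omega\le1$ and $\hat y=y+\omega F(y)\in\mathcal B$. Put
\[
 \hat e=\hat y-\hat x,\qquad u=F(\hat y)-F(\hat x),\qquad
 v=G(\hat y)-G(\hat x).
\]
By \eqref{eq:size}--\eqref{eq:stage} we have $|F(\hat x)|\le C\lambda^{1/2}\ell$,
$|G(\hat x)|\le C\ell$ and $|u|\le C\lambda|\hat e|$.

We first treat the mean $\E[\Phi(y)-\Xi]=e+u$. Let $A$ be the average of $DF$
over the segment from $y$ to $\hat y$. Then $|A|\le C\lambda$,
$\langle Az,z\rangle\le L\delta|z|^2$ by \eqref{eq:mono}, and
$F(y)=F(\hat y)-\omega AF(y)$. For small $\lambda_0$ this implies
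\begin{equation}\label{eq:Fy}
 |F(y)|\le2|F(\hat y)|
\end{equation}
and $|F(y)-u|\le C(\lambda|u|+\lambda^{1/2}\ell)$. Moreover,
$\hat y=y+\omega F(\hat y)-\omega^2AF(y)$. Subtracting the last relation in
\eqref{eq:stage}, we find
\begin{equation}\label{eq:ehat}
 \hat e=e+\tfrac12u+\theta u-\omega^2Au+\Delta,\qquad
 |\Delta|\le C\lambda^2|u|+C\lambda^{3/2}\ell,
\end{equation}
where the term $\theta F(\hat x)$ is included in $\Delta$. Only the second
constant in the bound for $\Delta$ depends on $K$. In particular,
\begin{equation}\label{eq:ehat2}
 |\hat e|\le2|e|+C\lambda^{3/2}\ell .
\end{equation}
Inserting \eqref{eq:ehat} into $|e+u|^2=|e|^2+2\langle u,e+\frac12u\rangle$
gives
\begin{align*}
 |e+u|^2&=|e|^2+2\langle u,\hat e\rangle-2\theta|u|^2
 +2\omega^2\langle u,Au\rangle-2\langle u,\Delta\rangle\\
 &\le|e|^2+2\langle u,\hat e\rangle+C\delta|\hat e|^2+C\lambda^2\ell^2 .
\end{align*}
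In the last step the damping term $-2\theta|u|^2$ absorbs
$C\lambda^2|u|^2\le\theta|u|^2$, as well as the first term on the right of
$C\lambda^{3/2}\ell|u|\le\theta|u|^2+C\lambda^2\ell^2$.

Next we treat the noise. The variables $I_{(r)}$ and $I_{(r_1,r_2)}$ are
centered and orthogonal, with variances $\delta$ and $\delta^2/2$. Furthermore,
\[
 |DG^{r_1}(\hat y)G^{r_2}(\hat y)-DG^{r_1}(\hat x)G^{r_2}(\hat x)|
 \le C\lambda^{1/2}|v|+C\lambda^{1/2}\ell|\hat e|/\rho .
\]
Since $|\hat e|\le2\rho$, we obtain
\[
 \E|\NN(\hat y)-\NN(\hat x)|^2\le(1+C\lambda)|v|^2+Cb|\hat e| .
\]
Choose $\lambda_0$ so that $\nu(1+C\lambda_0)\le2\eta$. By \eqref{eq:mono} we
have $\langle u,\hat e\rangle+\eta|v|^2\le L\delta|\hat e|^2$. Hence
\[
 [\Phi(y)-\Xi]_\nu^2\le|e|^2+C\delta|\hat e|^2+Cb|\hat e|+C\lambda^2\ell^2,
\]
and the claim follows from \eqref{eq:ehat2} and \eqref{eq:size}.
\end{proof}

When $y$ is not close to $x$, we use an a priori bound instead.

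\begin{lemma}\label{lem:apriori}
For small $\lambda_0$ there is $\nu>1$ such that
$[\Phi(y)]_\nu^2\le(1+C\delta)|y|^2+C\delta$ whenever
$\delta\rho(y)^a\le\lambda_0$.
\end{lemma}

\begin{proof}
Use the notation above with $x=y$. From \eqref{eq:Fy} and \eqref{eq:loc},
\[
 |y+F(\hat y)|^2\le|y|^2+2\langle\hat y,F(\hat y)\rangle+5|F(\hat y)|^2,\qquad
 \E|\NN(\hat y)|^2\le(1+C\lambda)|G(\hat y)|^2 .
\]
Also $|F(\hat y)|^2\le C\lambda\delta\Lambda(t,\hat y)^2$. Thus, for $\nu\le2$,
\[
 [\Phi(y)]_\nu^2\le|y|^2+\delta\big(2\langle f(t,\hat y),\hat y\rangle
 +|g(t,\hat y)|^2+C(\lambda+\nu-1)\Lambda(t,\hat y)^2\big).
\]
If $C(\lambda_0+\nu-1)\le c_0$, Lemma~\ref{lem:diss} bounds the bracket by
$C\rho(\hat y)^2\le C\rho(y)^2$.
\end{proof}

\section{Local B-consistency of the damped midpoint Milstein method}
\label{sec:cons}

In this section $X$ denotes the solution with $X(t)=x$. We estimate the local
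error in terms of $\ell$ rather than in terms of its upper bound
$C\lambda^{1/2}\rho$. Only second moments of $X$ are used.

\begin{theorem}\label{th:cons}
Let $\lambda_0$ be small enough. There is a point $\hat x$ satisfying
\eqref{eq:stage}, with $K$ independent of $t,\delta,x$, such that
$\mathcal E=X(t+\delta)-\Xi$ satisfies
\begin{equation}\label{eq:cons}
 |\E\mathcal E|\le Cb,\qquad\|\mathcal E\|_2\le C\lambda\ell .
\end{equation}
Moreover,
\begin{equation}\label{eq:ell}
 \ell^2\le C\,\E\int_t^{t+\delta}\Lambda(\tau,X(\tau))^2\diff\tau .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: localization.}
Let $\xi(\tau)=X(t+\delta\tau)$ and
$B(\tau)=\delta^{-1/2}(W(t+\delta\tau)-W(t))$. Let $\zeta$ be the minimum of
$1$ and the first time at which $|\xi-x|=\rho/2$. Put
$\tilde\xi(\tau)=\xi(\tau\wedge\zeta)$ and
\[
 \bar\xi(\tau)=x+\int_0^\tau F(\sigma,\tilde\xi(\sigma))\diff\sigma
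 +\sum_r\int_0^\tau G^r(\sigma,\tilde\xi(\sigma))\diff{B^r(\sigma)} .
\]
By \eqref{eq:size} and \eqref{eq:loc},
\begin{equation}\label{eq:FG}
 \lambda^{-1/2}|F(\tau,z)|+|G(\tau,z)|\le C\ell+C\lambda^{1/2}|z-x|,
 \qquad z\in\mathcal B .
\end{equation}
The BDG inequality shows that the finite number
$\kappa=\|\sup_\tau|\tilde\xi(\tau)-x|\|_6$ satisfies
$\kappa\le C\ell+C\lambda^{1/2}\kappa$. For small $\lambda_0$ it follows that
\begin{equation}\label{eq:six}
 \Big\|\sup_\tau|\tilde\xi(\tau)-x|\Big\|_6\le C\ell,\qquad
 \P(\zeta<1)\le C(\ell/\rho)^6\le\tfrac12 .
\end{equation}
The processes $\xi$, $\tilde\xi$ and $\bar\xi$ agree up to time $\zeta$. Given
$\F_{t+\delta\zeta}$, the difference of any two of them has second moment at
most $C\rho^2$, by Lemma~\ref{lem:energy} and \eqref{eq:FG}. At each time, any
such difference $\Delta$ therefore satisfies
\begin{equation}\label{eq:three}
 \|\Delta\|_1\le C\rho(\ell/\rho)^6\le Cb,\qquad
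 \|\Delta\|_2\le C\rho(\ell/\rho)^3\le C\lambda\ell .
\end{equation}

\emph{Step 2: the stage and the mean error.}
We choose
\[
 \hat x=\int_0^1\E\tilde\xi(\tau)\diff\tau\in\mathcal B .
\]
From \eqref{eq:FG}--\eqref{eq:three} we get
$|\E\tilde\xi(\tau)-x|\le C\lambda^{1/2}\ell$. Hence
\begin{equation}\label{eq:xhat}
 |\hat x-x|+|\E\tilde\xi(\tau)-\hat x|\le C\lambda^{1/2}\ell,\qquad
 \|\tilde\xi(\tau)-\hat x\|_6\le C\ell .
\end{equation}
Taylor's formula and \eqref{eq:loc} now give
\begin{align}
 \|F(\tau,\tilde\xi(\tau))-F(\hat x)-DF(\hat x)(\tilde\xi(\tau)-\hat x)\|_2
 &\le Cb,\label{eq:TF}\\
 \|G^r(\tau,\tilde\xi(\tau))-G^r(\hat x)
 -DG^r(\hat x)(\tilde\xi(\tau)-\hat x)\|_2
 &\le C\lambda^{1/2}\ell^2/\rho\le C\lambda\ell .\label{eq:TG}
\end{align}
By \eqref{eq:three} and \eqref{eq:TF}, both $\E\xi(\tau)$ and
$\E\tilde\xi(\tau)$ lie within $Cb$ of
\[
 x+\tau F(\hat x)
 +DF(\hat x)\int_0^\tau\big(\E\tilde\xi(\sigma)-\hat x\big)\diff\sigma .
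\]
For $\tau=1$ the integral vanishes by the choice of $\hat x$. This proves
$|\E\mathcal E|\le Cb$. For general $\tau$ the last term is bounded by
$C\lambda^{3/2}\ell$. Integrating over $\tau$ gives the last inequality in
\eqref{eq:stage}.

\emph{Step 3: the mean-square error.}
The estimates \eqref{eq:xhat}--\eqref{eq:TG} imply
\begin{equation}\label{eq:first}
 \|F(\tau,\tilde\xi(\tau))-F(\hat x)\|_2\le C\lambda\ell,\qquad
 \|G(\tau,\tilde\xi(\tau))-G(\hat x)\|_2\le C\lambda^{1/2}\ell .
\end{equation}
We insert these into the definition of $\bar\xi$ and use \eqref{eq:three},
\eqref{eq:xhat} and $|F(\hat x)|\le C\lambda^{1/2}\ell$. This yields
$\|\tilde\xi(\tau)-\hat x-\sum_rG^r(\hat x)B^r(\tau)\|_2\le C\lambda^{1/2}\ell$.
Together with \eqref{eq:TG} we obtain
\[
 \Big\|G^r(\tau,\tilde\xi(\tau))-G^r(\hat x)
 -\sum_{r_2}DG^r(\hat x)G^{r_2}(\hat x)B^{r_2}(\tau)\Big\|_2\le C\lambda\ell .
\]
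The It\=o isometry and \eqref{eq:first} give
$\|\bar\xi(1)-\Xi\|_2\le C\lambda\ell$. By \eqref{eq:three} this proves
\eqref{eq:cons}.

\emph{Step 4: proof of \eqref{eq:ell}.}
For $z\in\mathcal B$ we have, by \eqref{eq:loc},
\[
 \ell=\delta^{1/2}\rho+\lambda^{-1/2}|F(x)|+|G(x)|
 \le C\delta^{1/2}\Lambda(t+\delta\tau,z)+C\lambda^{1/2}(|z-x|+\ell).
\]
Put $z=\xi(\tau)$ on the event $\{\zeta=1\}$ and take the $L^2$-norm over this
event. By \eqref{eq:six} the last term can be absorbed for small $\lambda_0$.
Thus $\ell^2\le C\delta\,\E\Lambda(t+\delta\tau,\xi(\tau))^2$, and it remains
to integrate over $\tau$.
\end{proof}

\begin{corollary}\label{cor:step}
There is $\nu>1$ such that, if $\lambda\le\lambda_0$ and $|y-x|\le\rho/2$,
\[
 [\Phi(y)-X(t+\delta)]_\nu^2\le(1+C\delta)|y-x|^2
 +C\big(b|y-x|+\lambda^2\ell^2\big).
\]
\end{corollary}

\begin{proof}
Let $1<\nu<\nu'<2\eta$ and $\Delta=\Phi(y)-\Xi$. Young's inequality gives
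\[
 [\Delta-\mathcal E]_\nu^2\le[\Delta]_{\nu'}^2+2|\E\Delta||\E\mathcal E|
 +C\|\mathcal E\|_2^2 .
\]
Theorem~\ref{th:stab} bounds the first term. Since $b\le C\lambda\ell$, it also
gives $|\E\Delta|\le C(|y-x|+\lambda\ell)$. Now apply \eqref{eq:cons}.
\end{proof}

\section{Proofs of the convergence results}\label{sec:conv}

From now on $\lambda_0$ is fixed. We write $X_n=X(t_n)$ and $e_n=Y_n-X_n$,
where $Y_n$ is given by \eqref{eq:Y}. By the Markov property, the one-step
estimates hold conditionally on $\F_{t_n}$ with $x=X_n$ and $y=Y_n$. We first
bound the error up to the exit of $Y$ from a large ball.

\begin{prop}\label{prop:stopped}
Let $S>0$ satisfy $|h|(2S)^a\le\lambda_0$, and let
$\kappa=\min\{n:\rho(Y_n)>S\}$, with $\min\emptyset=\infty$. Then, with $C$
independent of $S$,
\[
 \E\max_{n\le\kappa\wedge N}|e_n|^2\le C|h|^2\,\E(Z\wedge S)^{2q}.
\]
\end{prop}

\begin{proof}
Put $Z_S=Z\wedge2S$ and
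\[
 \alpha_n=h_{n+1}\Lambda(t_n,X_n)^2\one_{\{\rho(X_n)\le2S\}},\qquad
 A=\sum_{n<N}\alpha_n .
\]
Given $k$, let $k'$ be the first $n\ge k$ with $\rho(X_n)\le2S$. By
\eqref{eq:ell} and Lemma~\ref{lem:energy},
\[
 \E_k\sum_{n\ge k}\alpha_n
 \le C\,\E_k\Big[\one_{\{k'<N\}}\int_{t_{k'}}^T\Lambda(t,X(t))^2\diff t\Big]
 \le C\,\E_kZ_S^2 .
\]
Lemma~\ref{lem:garsia} yields $\|A\|_q\le C\|Z_S^2\|_q$.

Let $\sigma=\min\{n:|e_n|>\rho(X_n)/2\}\wedge\kappa\wedge N$. For $n<\sigma$ we
have $\rho(X_n)\le2\rho(Y_n)\le2S$, so Corollary~\ref{cor:step} applies. The
quantities \eqref{eq:abbr} for this step satisfy
\[
 b\le|h|Z_S^{a-1}\alpha_n,\qquad\lambda^2\ell^2\le|h|^2Z_S^{2a}\alpha_n .
\]
We apply Lemma~\ref{lem:max} to $e_{n\wedge\sigma}$. Since $q\ge2$, H\"older's
inequality then gives
\begin{equation}\label{eq:sigma}
 \E\max_{n\le\sigma}|e_n|^2
 \le C|h|^2\,\E\big[Z_S^{2q-4}A^2+Z_S^{2q-2}A\big]\le C|h|^2\,\E Z_S^{2q}.
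\end{equation}

It remains to consider the events
$\Omega_k=\{\sigma=k<\kappa\wedge N\}\in\F_{t_k}$. On $\Omega_k$ we have
$\rho(X_k)+\rho(Y_k)\le5|e_k|$. By Lemma~\ref{lem:apriori}, we may apply
Lemma~\ref{lem:max} to $(\one_{\Omega_k}Y_{n\wedge\kappa})_{n\ge k}$ with
$b_n=0$ and $Q_n=Ch_{n+1}\one_{\Omega_k}$. Together with
Lemma~\ref{lem:energy} this shows that
\[
 \E\Big[\one_{\Omega_k}\max_{k\le n\le\kappa\wedge N}|e_n|^2\Big]
 \le C\,\E\big[\one_{\Omega_k}\big(\rho(X_k)^2+\rho(Y_k)^2\big)\big]
 \le C\,\E\big[\one_{\Omega_k}|e_\sigma|^2\big].
\]
Summing over $k$ and using \eqref{eq:sigma} completes the proof.
\end{proof}

We shall also use that
\begin{equation}\label{eq:exit}
 |e_\kappa|\ge S/2\quad\text{on }\{\kappa\le N,\ Z\le S/2\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:one}]
Take $S=\frac12\lambda_0^{1/a}R$. For $n<\kappa$ no projection has taken place,
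so $X_h(t_n)=Y_n$. For $n\ge\kappa$ we have $|X_n-X_h(t_n)|\le Z+R$. This is at
most $C|e_\kappa|$ if $Z\le S/2$, by \eqref{eq:exit}, and at most $CZ$
otherwise. Proposition~\ref{prop:stopped} therefore gives
\[
 \E\max_n|X_n-X_h(t_n)|^2\le C|h|^2\,\E(Z\wedge S)^{2q}
 +C\,\E\big[Z^2\one_{\{Z>S/2\}}\big].
\]
Since $|h|S^a=2^{-a}\lambda_0$, both terms are bounded by the right-hand side
of \eqref{eq:main}. The remaining claims of the theorem follow from
Lemma~\ref{lem:energy}, dominated convergence, and $\min(1,z)\le z^\gamma$ for
$\gamma\in[0,1]$. The corollary follows from Lemma~\ref{lem:Z} with $s=2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kill}]
Take $S=|h|^{-p/(pq-s)}$. As $s<p$, we have $p/(pq-s)<1/a$. Hence
Proposition~\ref{prop:stopped} applies for $|h|$ below some $h_0>0$. For
$|h|\ge h_0$ the claim is trivial, because $|X_h^\dagger|\le S$.

For $n\ge\kappa$ the error equals $|X_n|$, which is at most $|e_\kappa|$ if
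$Z\le S/2$. By the H\"older and Markov inequalities,
\begin{align*}
 \E|X_n-X_h^\dagger(t_n)|^2
 &\le C|h|^2\,\E(Z\wedge S)^{2q}+\|X_n\|_p^2\,\P(Z>S/2)^{1-2/p}\\
 &\le C|h|^2S^{2q-s}+CS^{-s(1-2/p)} .
\end{align*}
Both terms equal $C|h|^{2\gamma(p,s)}$. The last assertion follows from
Lemmas~\ref{lem:energy} and~\ref{lem:Z}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pmil}]
By \cite[Proposition~4.1 and Theorem~4.4]{BIK} there is $\nu'>1$ such that, for
all $x,y\in\R^d$ and $\delta\le1$,
\[
 [\Psi(y)-\Psi(x)]_{\nu'}^2\le(1+C\delta)|y-x|^2,\qquad
 |\E\Psi(0)|+\E|\Psi(0)|^2\le C\delta .
\]
Fix $\nu\in(1,\nu')$. By Young's inequality,
$[\Psi(y)]_\nu^2\le(1+C\delta)|y|^2+C\delta$ for all $y$.

Put $S=\lambda_0^{1/a}|h|^{-1/(2a)}$. If $\rho(x)\le S$ and $\delta\le|h|$,
then $x^\circ=x$ and $\lambda\le\lambda_0$. In Theorem~\ref{th:cons} we have
$|\hat x-x|\le C\lambda\rho$. By \eqref{eq:loc} and \eqref{eq:cons}, the local
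error $X(t+\delta)-\Psi(x)$ has mean of norm at most $C\lambda^2\rho$ and
$L^2$-norm at most $C\lambda^{3/2}\rho$. Hence
\[
 [\Psi(y)-X(t+\delta)]_\nu^2\le(1+C\delta)|y-x|^2+C\delta^3\rho^{4a+2}.
\]
Let $\sigma$ be the first $n$ with $\rho(X_n)>S$. Lemma~\ref{lem:max} bounds
the expected maximal squared error up to $\sigma\wedge N$ by
$C|h|^2\E Z^{4a+2}$. After $\sigma$ we use the a priori bounds, exactly as in
the last step of the proof of Proposition~\ref{prop:stopped}. This adds a
multiple of the same quantity and the term
$C\E[Z^2\one_{\{Z>S\}}]\le C|h|^2\E Z^{4a+2}$. As $4a+2=4q-2$, the first claim
follows, with Lemma~\ref{lem:Z} for the case $p=5q-3$.

For the second claim let $f=g=0$ and $\P(|X_0|>z)=z^{-s_0}$ for $z\ge1$, where
$2<s_0<4q-2$. Then $Z\in L^s$ for all $s<s_0$. On an equidistant grid the
squared error is $\E(|X_0|-|h|^{-1/(2a)})_+^2=c|h|^{(s_0-2)/(2a)}$, and this
exponent is less than $2$.
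\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem~\ref{th:lower}. We write
$w(x)=(1+|x|^2)^{1/2}$ and identify $\R^2$ with $\mathbb C$ when convenient. An
autonomous equation with $C^2$ coefficients satisfies Assumption~\ref{as} if
\begin{gather}
 |D^kf|\le C\rho^{q-k},\qquad|D^kg^r|\le C\rho^{\frac{q+1}2-k},\qquad k=1,2,
 \label{eq:symbol}\\
 \langle Df(x)z,z\rangle+\eta\sum_r|Dg^r(x)z|^2\le C|z|^2
 \quad\text{for some }\eta>\tfrac12 .\label{eq:ptw}
\end{gather}
Indeed, \eqref{eq:mono} follows by integration along a segment and Jensen's
inequality. For the Lipschitz bounds on the Jacobians, use \eqref{eq:symbol}
with $k=2$ if $|x-y|\le\frac12\max(\rho(x),\rho(y))$, and with $k=1$ otherwise.
We also note that a Gaussian variable $\Theta$ of variance $\Sigma$ satisfies
\begin{equation}\label{eq:circle}
 \E|\ee^{i\Theta}-\E\ee^{i\Theta}|^2=1-\ee^{-\Sigma}.
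\end{equation}

\subsection*{A diffusion with short excursions}
The examples for parts (i) and (ii) have one component which makes rare, short
excursions to large values. A second component records the discretization
errors made during these excursions. Fix $s_0\in(s_*,2q)$ and
$\beta\in[-1,1)$, put $\mu=(s_0-1)/2$, and define
\begin{align*}
 \diff U&=-\mu Uw(U)^a\diff t+w(U)^{1+a/2}\diff{W^1},\qquad U(0)=0,\\
 \Theta(t)&=\int_0^t\psi(U(\tau))\diff{W^2(\tau)},\qquad
 \psi=w^{\beta+a/2}\cos\big(w^{(1-\beta)/2}\big).
\end{align*}
The condition $s_0>s_*$ means that
\begin{equation}\label{eq:mu}
 \mu q>\eta\,\tfrac{(q+1)^2}4\quad\text{for some }\eta>\tfrac12 .
\end{equation}
The generator $\mathcal L$ of $U$ satisfies
$\mathcal Lw^k=(\frac k2(k-s_0)+o(1))w^{k+a}$ at infinity. Thus
\begin{equation}\label{eq:gen}
 \mathcal Lw^k\le C-cw^{k+a},\qquad0<k<s_0 .
\end{equation}

\begin{lemma}\label{lem:U}
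\begin{enumerate}
\item[(a)] $\E\sup_tw(U(t))^k<\infty$ for $k<s_0$, and
$\sup_t\E|U(t)|^p<\infty$ for $0<p<s_0+a$.
\item[(b)] $\P(R\le U(t)\le2R)\ge cR^{-s_0-a}$ for $t\in[T/2,T]$ and $R\ge1$.
\item[(c)] If $\beta>0$, $p\ge2$ and $\beta p<s_0$, then
$\E\sup_t|\Theta(t)|^p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normalized speed measure of $U$ is
$\pi(\mathrm du)=c\,w(u)^{-1-a-s_0}\diff u$. A regular one-dimensional
diffusion has a positive, continuous and symmetric transition density
$k_t(y,z)$ with respect to its speed measure \cite[Section~4.11]{IM}. In
particular, $\pi$ is invariant. Let $U^y$ denote the solution starting at $y$.

(a) The equation for $U$ satisfies \eqref{eq:coerc} with exponent $s_0$. So the
first claim follows as in Lemma~\ref{lem:Z}, for every starting point. By
pathwise uniqueness, $U\le U^y$ for $y\ge0$. Averaging over $y\ge0$ with
respect to $\pi$ gives $\E U(t)_+^p\le2\int|u|^p\,\pi(\mathrm du)<\infty$. The
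negative part is treated symmetrically.

(b) By \eqref{eq:gen} and Jensen's inequality, the continuous function
$\phi(t)=\E w(U^y(t))^2$ satisfies $\phi'\le C-c\phi^{1+a/2}$ in integrated
form. Comparison with the corresponding differential equation gives
$\phi(t)\le C(1+t^{-2/a})$, uniformly in $y$. Hence there is $K$ such that
$\P(|U^y(t)|\le K)\ge\frac12$ for all $y$ and all $t\ge T/4$. For $t\ge T/2$,
symmetry and the Chapman--Kolmogorov equation give
\[
 k_t(0,y)\ge\int_{-K}^Kk_{T/4}(0,z)\,k_{t-T/4}(y,z)\,\pi(\mathrm dz)
 \ge\tfrac12\min_{|z|\le K}k_{T/4}(0,z)>0 .
\]
It remains to note that $\pi([R,2R])\ge cR^{-s_0-a}$.

(c) Let $A=\int_0^Tw(U)^{2\beta+a}\diff t$. It\=o's formula and \eqref{eq:gen}
with $k=2\beta$ give $cA\le C+M(T)$, where $M$ is a local martingale with
$\langle M\rangle_T\le CA\sup_tw(U)^{2\beta}$. After localization, the BDG and
Young inequalities yield $\E A^{p/2}\le C\E\sup_tw(U)^{\beta p}<\infty$. Since
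$\langle\Theta\rangle_T\le A$, the claim follows.
\end{proof}

The next lemma locates the level $R$ at which a single step cannot resolve the
oscillation of $\psi$.

\begin{lemma}\label{lem:onestep}
For all sufficiently small $\delta$, for $R=\delta^{-1/(q-\beta)}$, and for
$y\in[R,2R]$,
\[
 \E\min_{c_0,c_1\in\R}\int_0^\delta
 \big(\psi(U^y(t))-c_0-c_1W^1(t)\big)^2\diff t\ge c\,\delta R^{2\beta+a}.
\]
\end{lemma}

\begin{proof}
Write $\vartheta=w^{(1-\beta)/2}$. Consider any sequence of pairs $(\delta,y)$
with $\delta\to0$. After passing to a subsequence, $y/R\to z\in[1,2]$ and
$\vartheta(y)\to\vartheta_0$ modulo $2\pi$. Since only laws matter, we may take
$W^1(\delta\tau)=\delta^{1/2}B(\tau)$ with a fixed Brownian motion $B$.

Since $\delta R^a=R^{\beta-1}\to0$, the process
\[
 \frac{U^y(\delta\tau)-y}{\delta^{1/2}w(y)^{1+a/2}},\qquad\tau\in[0,1],
\]
solves an SODE whose drift and diffusion tend locally uniformly to $0$ and $1$.
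It therefore converges to $B$, and $U^y(\delta\,\cdot)/y\to1$, both uniformly
in probability. Furthermore,
\[
 \vartheta'(y)\,\delta^{1/2}w(y)^{1+a/2}\to
 k:=\tfrac{1-\beta}2z^{(q-\beta)/2}>0 .
\]
By the mean value theorem, $R^{-\beta-a/2}\psi(U^y(\delta\,\cdot))$ converges
uniformly in probability to $z^{\beta+a/2}\cos(\vartheta_0+kB)$. The cosine is
not affine on any interval. So this limit has almost surely a positive
$L^2(0,1)$-distance from the span of $1$ and $B$. By Fatou's lemma, the
expectation in the statement, divided by $\delta R^{2\beta+a}$, has a positive
lower limit along the subsequence. As the sequence was arbitrary, the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:gauss}
For every grid with $N$ steps there is a $\sigma$-field $\mathcal G$ with the
following properties. It makes all increments and double integrals of
$(W^1,W^2)$ over the steps measurable. Given $\mathcal G$, the variable
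$\Theta(T)$ is Gaussian with a variance
$\Sigma\le\int_0^T\psi(U)^2\diff t$, and
\[
 \E\Sigma\ge cN^{-2\Gamma},\qquad\Gamma=\frac{s_0-2\beta}{2(q-\beta)}\in(0,1).
\]
\end{lemma}

\begin{proof}
The increments and double integrals on a grid are functions of those on any
refinement. We add the points $jT/(2N')$, $0\le j\le2N'$, where
$N'=\max(N,N_0)$ and the constant $N_0$ is so large that
Lemma~\ref{lem:onestep} applies to all steps. The refined grid divides
$[T/2,T]$ into at most $2N'$ steps, with lengths $\delta_j$.

Let $\mathcal G$ be generated by the whole path of $W^1$ and by the variables
$I_{(2)}$ and $I_{(1,2)}$ of all refined steps. Then
$I_{(2,1)}=I_{(1)}I_{(2)}-I_{(1,2)}$ and $I_{(2,2)}=\frac12(I_{(2)}^2-\delta)$
are $\mathcal G$-measurable as well. Given $W^1$, the variables $\Theta(T)$,
$I_{(2)}$ and $I_{(1,2)}$ are Wiener integrals with respect to $W^2$, and so
they are jointly Gaussian. Hence $\Theta(T)$ is Gaussian given $\mathcal G$.
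Its conditional variance $\Sigma$ is the sum, over the steps, of the squared
$L^2$-distance of $\psi(U)$ from the span of $1$ and $W^1$ on that step.

Put $R_j=\delta_j^{-1/(q-\beta)}$. The Markov property,
Lemmas~\ref{lem:U}(b) and~\ref{lem:onestep}, and Jensen's inequality give
\[
 \E\Sigma\ge c\sum_j\delta_jR_j^{2\beta+a}R_j^{-s_0-a}
 =c\sum_j\delta_j^{1+2\Gamma}\ge cN^{-2\Gamma}.
\]
Finally, $\Gamma<1$ is equivalent to $s_0<2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}(ii), and of (i) for $q\ge3$]
Choose $s_0\in(s,2q)$ and $0<\beta<s/p$, and let $X=(U,\Theta)$. The
coefficients of its equation depend only on the first coordinate $u$. We have
$|\psi'|\le Cw^{(a-1+\beta)/2}$ and $|\psi''|\le Cw^{(q-3)/2}$. Since $q\ge3$,
all exponents in \eqref{eq:symbol} are nonnegative, and \eqref{eq:symbol}
follows from $w(u)\le\rho(x)$. The left-hand side of \eqref{eq:ptw} equals
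\[
 \big(-\mu q+\eta\tfrac{(q+1)^2}4+o(1)\big)\,w(u)^az_1^2
 \qquad\text{as }|u|\to\infty,
\]
so \eqref{eq:ptw} follows from \eqref{eq:mu}.

As $\psi=o(w^{1+a/2})$, condition \eqref{eq:coerc} holds with every exponent
below $s_0$. Hence $Z\in L^s$ by Lemma~\ref{lem:Z}. Lemma~\ref{lem:U} gives
\eqref{eq:mom}, because $p<s_0+a$ and $\beta p<s_0$. By Lemma~\ref{lem:gauss},
\[
 \mathrm{err}_h(T)^2\ge\E\Sigma\ge cN^{-2\Gamma}.
\]
Since $\Gamma\to\gamma(p,s)$ as $s_0\to s$ and $\beta\to s/p$, this proves
(ii). Statement (i) becomes stronger as $s$ increases, so we may assume
$s\ge s_*$ there and take $p=s+a$.
\end{proof}

For $q<3$, Assumption~\ref{as} requires the second derivatives of $g$ to decay
in all directions, and the last example does not have this property. We
therefore wind $\Theta$ around a circle and change the coefficients in a region
that the solution never visits.

\begin{proof}[Proof of Theorem~\ref{th:lower}(i) for $2\le q<3$]
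Choose $s_0\in(\max(s,s_*),2q)$ and $\beta=-1$. Then
$\psi=w^{(q-3)/2}\cos w$, and $\psi,\psi',\psi''$ are bounded by
$Cw^{(q-3)/2}\le C$. Let $\chi\colon\R^2\to\R^2$ be smooth with compact
support, and let $\chi(v)=v$ for $|v|\le1$. For $x=(u,v)\in\R\times\R^2$ put
\begin{gather*}
 \varphi(x)=\big(w(u)^4+(|v|-1)_+^4\big)^{1/4},\\
 f=-\mu\varphi^q\nabla\varphi-\tfrac12\big(0,\psi(u)^2\chi(v)\big),\quad
 g^1=\big(\varphi^{(q+1)/2},0\big),\quad g^2=\big(0,i\psi(u)\chi(v)\big).
\end{gather*}
The function $\varphi$ is convex, of class $C^3$, and comparable to $\rho$.
From $|D^k\varphi^4|\le C\rho^{4-k}$ we get $|D^k\varphi|\le C\rho^{1-k}$ for
$k\le3$. For $v$ in the support of $\chi$, the weight $w(u)$ is comparable to
$\rho(x)$. These facts give \eqref{eq:symbol}.

The terms containing $\chi$ are bounded and globally Lipschitz continuous. By
convexity of $\varphi$, the other terms contribute at most
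\[
 \big(-\mu q+\eta\tfrac{(q+1)^2}4\big)\,\varphi^a
 \langle\nabla\varphi,z\rangle^2\le0
\]
to \eqref{eq:ptw}. Thus Assumption~\ref{as} holds. Convexity also gives
$\langle\nabla\varphi(x),x\rangle\ge\varphi(x)-1$. Hence \eqref{eq:coerc} holds
with every exponent below $s_0$.

On $\{|v|\le1\}$ we have $\varphi=w(u)$ and $\nabla_v\varphi=0$. By It\=o's
formula, the solution starting at $u=0$, $v=1$ is $X=(U,\ee^{i\Theta})$. The
moment bounds follow from Lemma~\ref{lem:U}(a). In Lemma~\ref{lem:gauss} we now
have $\Sigma\le C$, so \eqref{eq:circle} gives
\[
 \mathrm{err}_h(T)^2\ge\E\big[1-\ee^{-\Sigma}\big]\ge c\,\E\Sigma
 \ge cN^{-2\Gamma}.\qedhere
\]
\end{proof}

\subsection*{A random rotation with a heavy-tailed initial value}
The last example covers the whole range of $q$ and $s$.

\begin{proof}[Proof of Theorem~\ref{th:lower}(iii)]
Let $s_0>s$, and consider in $\mathbb C$ the equation
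\[
 \diff X=-q^2w(X)^aX\diff t+i\,w(X)^{a/2}X\diff W
\]
with a real Brownian motion $W$. The initial value is real, with
$\P(X_0>z)=z^{-s_0}$ for $z\ge1$. The bounds \eqref{eq:symbol} are clear.
Condition \eqref{eq:ptw} holds with $\eta=1$, because
$\langle Df\,z,z\rangle\le-q^2w^a|z|^2$ and $|Dg|\le qw^{a/2}$. The solution is
$X=\varrho\,\ee^{i\Theta}$, where
\[
 \varrho'=-(q^2-\tfrac12)w(\varrho)^a\varrho,\qquad\varrho(0)=X_0,\qquad
 \Theta(t)=\int_0^tw(\varrho)^{a/2}\diff W .
\]
In particular, $Z=1+X_0\in L^s$.

Let $\delta=t_1=|h|$ and $R=\delta^{-1/a}\ge1$, and suppose that
$X_0\in[R,2R]$. On $[0,\delta]$ we then have
$cR\le\varrho\le w(\varrho)\le3R$, and hence
$(w(\varrho)^{a/2})'\le-cR^{a/2}/\delta$. Given $\mathcal I_h$, the variable
$\Theta(\delta)$ is Gaussian. Its variance is the squared
$L^2(0,\delta)$-distance of $w(\varrho)^{a/2}$ from the constants, which is at
least $c\delta R^a=c$. By \eqref{eq:circle},
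\[
 \mathrm{err}_h(t_1)^2\ge cR^2\,\P(R\le X_0\le2R)\ge c|h|^{(s_0-2)/a}.
\]
Choosing $s_0$ close to $s$ completes the proof.
\end{proof}

\end{document}
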